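\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Vect}{\operatorname{Vec}}

\title{\Large Planar Delannoy categories and fiber functors\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The four planar Delannoy categories are the free monoidal categories on certain Frobenius algebras carrying a non-commutative total order. D\'ecoppet and Snyder showed that in characteristic $0$ only the fourth has fiber functors, and left the case of positive characteristic as an open problem. We prove that their conclusion holds over every field. More generally, over an algebraically closed field of any characteristic, the first three categories have no non-trivial monoidal functor to a multifusion category or to a finite tensor category.
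\end{abstract}

\section{Introduction}

Our goal is to decide which of the \emph{planar Delannoy categories} admit fiber functors in positive characteristic. Harman and Snowden attach a rigid symmetric monoidal category to an oligomorphic group equipped with a measure \cite{HS}. The group of order preserving homeomorphisms of the real line has four measures, which give the four Delannoy categories. The first comes from the Euler characteristic, for which a point has size $1$ and an open interval has size $-1$ \cite{HSS}. Each of the four is generated by a commutative Frobenius algebra with a total order, and is characterized by a corresponding universal property \cite{CHS}.

D\'ecoppet and Snyder \cite{DS} found a way to state the axioms for these algebras without a symmetry. The resulting \emph{non-commutative Kriz algebras} again come in four types (Definition \ref{kriz}). The $i$-th planar Delannoy category, which we denote by $\cD_i$, is the free linear monoidal category on a Kriz algebra of type $i$.

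We call a linear monoidal functor out of $\cD_i$ \emph{non-trivial} if it does not send the generating algebra to zero.\footnote{This is automatic for $i=1,4$ if the target is non-zero. For $i=2,3$ the zero algebra satisfies the defining relations, and has to be excluded.} By a \emph{fiber functor} we mean a non-trivial linear monoidal functor to the category $\Vect$ of finite dimensional vector spaces. The categories $\cD_i$ have moderate growth, unlike their symmetric counterparts, so their size does not rule out fiber functors. In fact $\cD_4$ has infinitely many \cite[Theorem D]{DS}. On the other hand, in characteristic $0$ the categories $\cD_1,\cD_2,\cD_3$ have none \cite[Theorem C]{DS}, and the same paper extends this to multifusion targets. Removing the hypothesis on the characteristic is posed as an open problem in the introduction of \cite{DS}. We solve it with the following result.

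\medskip

\noindent(\textbf{Theorem} \ref{main} and \textbf{Corollary} \ref{fiber}) Let $i\in\{1,2,3\}$. The category $\cD_i$ has no fiber functor over any field. Over an algebraically closed field of any characteristic, it has no non-trivial monoidal functor to a multifusion category or to a finite tensor category.

\medskip

To our knowledge, the statement for general finite tensor categories is new even in characteristic $0$. In characteristic $p$ it covers the higher Verlinde categories $\Ver_{p^n}$.

There is a real difference between the two cases. The generator of $\cD_1$ has dimension $-1$, and in characteristic $p$ a finite object can have this dimension by way of a congruence. In Example \ref{fake} we use this to build, for every $p$, a finite dimensional algebra satisfying all the axioms of type $1$ except one, the lollipop axiom. No such algebra exists in characteristic $0$. A proof in characteristic $p$ must therefore use the remaining axiom, and we use it to turn equations in the ground field into an equation between integers.

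To do this, we attach to each simple factor of the algebra an ordered pair of scalars, which we view as an arrow. For a Kriz algebra every arrow is $0\to1$. We then repeatedly cut a simple factor in two, in the way one passes from a matrix algebra to a block diagonal subalgebra. Each cut subdivides an arrow. When no cut is left, the algebra is a product of summands of the unit object, and its arrows are $0\to 1$ or $1\to 0$. These behave like the points and open intervals of a subdivided line, and the first kind cannot outnumber the second. However, a path from $0$ to $1$ made of such arrows uses the first kind once more than the second, in any characteristic.

The cutting procedure is an associative analogue of the passage from a Manin triple to a triple on a Levi subalgebra in Delorme's classification \cite{Del}, which extends the work of Belavin and Drinfeld. The last stage uses the known fact that Rota--Baxter operators on a product of fields are triangular (see \cite{Gub}), whose short proof we include. For non-semisimple targets we need the extension of Wedderburn's theorem due to Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}. For $\Vect$ and for multifusion categories the classical theorem suffices. We do not use the characteristic $0$ result of \cite{DS}.

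In Section \ref{prelims} we recall Kriz algebras and set up a calculus for Frobenius algebras. In Section \ref{splittings} we introduce a weaker structure, called a splitting, and analyze the splittings on products of summands of the unit. Section \ref{reduction} contains the cutting procedure and the main theorem. The key computation is Lemma \ref{subdivide}.

\section{Preliminaries: Kriz algebras, bimodules, and Frobenius forms}\label{prelims}

We work over a field $\kk$, which is algebraically closed except in Corollary \ref{fiber}. Our terminology for tensor categories follows \cite{EGNO}.

\subsection{Kriz algebras}

A \emph{Frobenius algebra} in a linear monoidal category is an algebra $(A,m,u)$ with a morphism $\ep:A\to\one$ such that $\ep\circ m$ is the evaluation of a self-duality of $A$. This determines a coproduct $\Delta$. The algebra is \emph{special} if $m\circ\Delta=\id_A$. The form $\ep\circ m$ is not assumed to be symmetric in any sense.

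\begin{defn}\cite[Definition 1.12]{DS}\label{kriz}
A \emph{Kriz algebra of type $i$} is a special Frobenius algebra $A$ with two idempotent endomorphisms $\pi_+,\pi_-$ such that:
\begin{enumerate}
\item (Totality) $\id_A=\pi_++\pi_--u\circ\ep$.
\item (Symmetry) $\ep\circ m\circ(\pi_\pm\otimes\id_A)=\ep\circ m\circ(\id_A\otimes\pi_\mp)$.
\item (Subalgebra) $m\circ(\pi_\pm\otimes\pi_\pm)=\pi_\pm\circ m\circ(\pi_\pm\otimes\pi_\pm)$.
\item (Uniformity) $\ep\circ u=d\cdot\id_\one$ and $\ep\circ\pi_\pm=\kappa_\pm\ep$, where for $i=1,2,3,4$ respectively
$$(d,\kappa_+,\kappa_-)=(-1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1).$$
\item (Lollipop) $\ep\circ m\circ(\id_A\otimes\pi_\pm)\circ\Delta=\ep$.
\end{enumerate}
\end{defn}

In the symmetry and lollipop axioms, the equation with one sign implies the equation with the other, by totality and specialness. A linear monoidal functor $\cD_i\to\cC$ sends the generating algebra to a Kriz algebra of type $i$ in $\cC$. This is all we need to know about $\cD_i$.

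\subsection{Finite tensor categories as categories of bimodules}\label{bimodules}

Let $\cC$ be a finite tensor category or a multifusion category. As an abelian category, $\cC$ is the category of finite dimensional modules over a finite dimensional algebra $\Lambda$. For each object $U$, the exact functor $U\otimes-$ is given by a $\Lambda$-bimodule. This defines an exact faithful monoidal functor
$$\cC\longrightarrow\Bim(\Lambda)$$
to the category of finite dimensional bimodules. Since objects of $\cC$ have both duals, the bimodules in the image are projective on each side.

If $\cC$ is multifusion we may take $\Lambda=\kk^n$. Then $\Bim(\kk^n)$ is itself a multifusion category, and a non-zero Kriz algebra in $\cC$ gives one in $\Bim(\kk^n)$. It is therefore enough to work in the following setting.

\medskip

\noindent\textbf{Convention.} From now on $\cC$ is either a finite tensor category, with the functor to $\Bim(\Lambda)$ above, or $\cC=\Bim(\Lambda)$ with $\Lambda=\kk^n$.

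\medskip

The words morphism, subobject, algebra and ideal always refer to $\cC$, and $\len U$ is the length of $U$ in $\cC$. Equalities and inclusions can be checked in $\Bim(\Lambda)$, so we compute with elements. If $U,V$ are subobjects of an algebra $A$, then $UV$ is the image of $U\otimes V$ under multiplication. Its elements are the sums of products of elements of $U$ and $V$. We write $\one_A$ for the image of the unit morphism.

We will also use right $\Lambda$-linear maps which need not be morphisms of $\cC$. In particular, for every subobject $U\subseteq A$ there is a right $\Lambda$-linear projection of $A$ onto $U$, because $A/U$ is projective.

An algebra is \emph{semiprime} if it has no non-zero nilpotent ideal. It is \emph{simple} if it has exactly two ideals.

\begin{thm}\label{wedderburn}
A semiprime algebra in $\cC$ is a finite product of simple algebras.
\end{thm}

For finite tensor categories this is part of the main theorem of \cite{CST}. An algebra in $\Bim(\kk^n)$ is a finite dimensional $\kk$-algebra with a homomorphism from $\kk^n$, and its ideals are the usual ones. So in that case the statement is Wedderburn's theorem.

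We call the simple factors of a semiprime algebra its \emph{blocks}. Every ideal is a sum of blocks, and so has a unique complementary ideal. The algebra $\one$ is a product of blocks of length one. Conversely, an algebra of length one is identified with a block of $\one$ by its unit morphism.

\subsection{Frobenius forms}

Let $(A,\ep)$ be a Frobenius algebra in $\cC$. Then $\ep:A\to\Lambda$ is a bimodule map, and the coevaluation gives an element $\sum_i x_i\otimes y_i\in A\otimes_\Lambda A$ such that for all $a\in A$
\begin{equation}\label{dualbases}
\sum_i x_i\,\ep(y_ia)=a=\sum_i\ep(ax_i)\,y_i,\qquad
\Delta(a)=\sum_i ax_i\otimes y_i=\sum_i x_i\otimes y_ia.
\end{equation}
We call $x_i,y_i$ \emph{dual bases}. A subobject $U\subseteq A$ has two orthogonals,
$$U^\perp=\{a:\ep(Ua)=0\},\qquad {}^\perp U=\{a:\ep(aU)=0\}.$$
They are subobjects, being the kernels of the epimorphisms from $A$ to the two duals of $U$. The two operations are mutually inverse and reverse inclusions, and
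$$\len U+\len U^\perp=\len A.$$
Set $\sigma(U)=U^{\perp\perp}$. We say $U$ is \emph{balanced} if $\sigma(U)=U$, or equivalently $U^\perp={}^\perp U$. The subobject $\one_A$ is balanced, with orthogonal $\ker\ep$. A direct factor of the algebra $A$ is balanced, with orthogonal the complementary factor.

\begin{lem}\label{balanced}
The map $\sigma$ is an automorphism of the lattice of subobjects of $A$, and $\sigma(UV)=\sigma(U)\sigma(V)$. Sums, intersections, products and orthogonals of balanced subobjects are balanced.
\end{lem}

\begin{proof}
Only multiplicativity needs an argument. Since ${}^\perp\sigma(U)=U^\perp$, for every subobject $T$ we have $\ep(UT)=0$ if and only if $\ep(T\sigma(U))=0$. Using this three times,
$$\ep(T\sigma(UV))=0\iff\ep(UVT)=0\iff\ep(VT\sigma(U))=0\iff\ep(T\sigma(U)\sigma(V))=0.$$
Hence $\sigma(UV)$ and $\sigma(U)\sigma(V)$ have the same left orthogonal.
\end{proof}

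For a right $\Lambda$-linear map $f:A\to A$, define
$$\tau(f)=\sum_i f(x_i)\,y_i\in A.$$
For $a,b\in A$, let $\theta_{a,b}$ be the map $c\mapsto a\,\ep(bc)$, and let $\lambda_b$ be left multiplication by $b$. From \eqref{dualbases} we get
\begin{equation}\label{taurules}
\tau(\theta_{a,b})=ab,\qquad \tau(f\circ\lambda_b)=\tau(f)\,b.
\end{equation}

\begin{lem}\label{rankone}
Let $U,W\subseteq A$ be subobjects, and let $f:A\to A$ be right $\Lambda$-linear with $f(A)\subseteq U$ and $f(W)=0$. Then $f$ is a finite sum of maps $\theta_{a,b}$ with $a\in U$ and $b\in{}^\perp W$. In particular $\tau(f)\in U\cdot{}^\perp W$.
\end{lem}

\begin{proof}
The right module $A/W$ is finitely generated and projective. So $f$ is a finite sum of maps $c\mapsto a\,\xi(c)$, where $a\in U$ and $\xi:A\to\Lambda$ is right linear and vanishes on $W$. By \eqref{dualbases} we have $\xi(c)=\ep(bc)$ with $b=\sum_i\xi(x_i)y_i$, and then $b\in{}^\perp W$.
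\end{proof}

\begin{lem}\label{special}
A special Frobenius algebra in $\cC$ is semiprime.
\end{lem}

\begin{proof}
Specialness says that $\tau(\id)=1$. Let $R$ be an ideal and let $\rho$ be a right linear projection onto $R$. Then $\tau(\rho)\in R$. For $r\in R$ we have $\rho\circ\lambda_r=\lambda_r$, so $\tau(\rho)r=\tau(\id)r=r$. Thus $R=R^2$, and $R$ can only be nilpotent if it is zero.
\end{proof}

In any Frobenius algebra, multiplication by $\tau(\id)$ is the morphism of $A$-bimodules $m\circ\Delta$. If $A$ is semiprime, Schur's lemma shows that it acts on each block $D$ by a scalar. We denote this scalar by $\omega(D)\in\kk$.

\section{Splittings}\label{splittings}

Specialness and the lollipop axiom are lost when a block is cut. The following structure survives.

\begin{defn}\label{splitdef}
A \emph{splitting} is a semiprime Frobenius algebra $(A,\ep)$ in $\cC$ with an idempotent morphism $\pi:A\to A$ such that:
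\begin{enumerate}
\item $X=\operatorname{im}\pi$ and $Y=\ker\pi$ are closed under multiplication;
\item $\pi(1)=0$;
\item for all $a,b\in A$,
\begin{equation}\label{total}
\ep(\pi(a)b)+\ep(a\pi(b))=\ep(ab)+\ep(a)\ep(b).
\end{equation}
\end{enumerate}
The splitting is \emph{scalar} if the component of $\tau(\pi)$ in each block $D$ is a scalar $t(D)\in\kk$. In that case the component of $\tau(\pi-\id)$ is the scalar $s(D)=t(D)-\omega(D)$. We call the ordered pair $s(D)\to t(D)$ the \emph{arrow} of $D$.
\end{defn}

\begin{ex}\label{line}
Mark finitely many points on the real line. Let $A$ be the algebra of $\kk$-valued functions which are constant on each complementary open interval. Let $\ep$ be integration against the Euler characteristic, and put $\pi(f)(x)=\int_{y\le x}f(y)$. This is a splitting in $\Vect$. The marked points have arrow $0\to1$ and the open intervals have arrow $1\to0$.
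\end{ex}

\begin{prop}\label{kriztosplit}
A Kriz algebra of type $1$, $2$ or $3$ in $\cC$ gives a scalar splitting in which every block has arrow $0\to1$.
\end{prop}

\begin{proof}
Exchanging $\pi_+$ and $\pi_-$ exchanges types $2$ and $3$, so we may assume $\kappa_-=0$. Put $\pi=\pi_+$. The algebra is semiprime by Lemma \ref{special}, and \eqref{total} follows from symmetry and totality. For all $b$ we have $\ep(\pi(1)b)=\ep(\pi_-(b))=0$, so $\pi(1)=0$.

The image of $\pi$ is closed under multiplication by the subalgebra axiom. If $\pi(a)=0$, then totality gives $a=\pi_-(a)-\ep(a)1$. Conversely,
$$\pi\circ\pi_-=\pi\circ(\id+u\circ\ep-\pi)=\pi\circ u\circ\ep=0.$$
Hence $\ker\pi=\one_A+\operatorname{im}\pi_-$, which is also closed under multiplication. So we have a splitting.

The lollipop axiom says that $\ep\big(a\sum_ix_i\pi_-(y_i)\big)=\ep(a)$ for all $a$, that is, $\sum_ix_i\pi_-(y_i)=1$. By symmetry,
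$$\pi(c)=\sum_ix_i\,\ep(y_i\pi(c))=\sum_ix_i\,\ep(\pi_-(y_i)c).$$
Thus $\tau(\pi)=1$ by \eqref{taurules}. Since also $\tau(\id)=1$, every arrow is $0\to1$.
\end{proof}

A splitting has two distinguished unital subalgebras,
$$B_+=\one_A\oplus X,\qquad B_-=Y.$$
Note that $X$ is an ideal of $B_+$.

\begin{lem}\label{coisotropic}
The subobjects $X$, $B_+$ and $B_-$ are balanced. Moreover $B_+^\perp\subseteq X$ and $B_-^\perp\subseteq Y$.
\end{lem}

\begin{proof}
Let $\pi'=\id+u\circ\ep-\pi$. Equation \eqref{total} can be written in either of the forms
$$\ep(\pi(a)b)=\ep(a\pi'(b)),\qquad \ep(a\pi(b))=\ep(\pi'(a)b).$$
Hence both orthogonals of $X$ equal $\ker\pi'$, and both orthogonals of $Y=\operatorname{im}(\id-\pi)$ equal $\ker(\id-\pi')$. This proves the first statement.

If $a\in B_+^\perp$, then $\ep(a)=0$ and $\pi'(a)=0$, so $a=\pi(a)\in X$. If $a\in Y^\perp$, then $\pi(a)=\ep(a)1$. Applying $\pi$ again gives $\pi(a)=\ep(a)\pi(1)=0$.
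\end{proof}

We now show that a splitting whose blocks are as small as possible has the features seen in Example \ref{line}.

\begin{prop}\label{flat}
Suppose that every block of a splitting has length one. Then the splitting is scalar, and every arrow is either $0\to1$ or $1\to0$. If $n_{01}$ and $n_{10}$ are the numbers of blocks of these two kinds, then $n_{01}\le n_{10}$.
\end{prop}

\begin{proof}
Let $z_a$, for $a\in\Omega$, be the units of the blocks. Each block is identified with a block of $\one$, whose unit we denote by $1_a\in\Lambda$. Since $\ep$ and $\pi$ are morphisms in $\cC$, there are scalars $q_a\in\kk^\times$ and $\pi_{ab}\in\kk$ with
$$\ep(z_a)=q_a1_a,\qquad \pi(z_b)=\sum_a\pi_{ab}z_a.$$
The elements $z_a$ and $q_a^{-1}z_a$ are dual bases. So the splitting is scalar, and the arrow of the block $a$ is
\begin{equation}\label{flatarrow}
q_a^{-1}(\pi_{aa}-1)\longrightarrow q_a^{-1}\pi_{aa}.
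\end{equation}
Taking both arguments in \eqref{total} equal to $z_a$ gives $2\pi_{aa}q_a=q_a+q_a^2$, so $q_a=2\pi_{aa}-1$.

Since $X$ and $Y$ are closed under multiplication, $\pi$ satisfies the Rota--Baxter identity
$$\pi(v)\pi(w)=\pi\big(\pi(v)w+v\pi(w)-vw\big).$$
Indeed, if $v=x+y$ and $w=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$, then the argument on the right is $xx'-yy'$. Take $v=z_b$ and $w=z_c$, and compare coefficients of $z_a$:
\begin{equation}\label{RB}
\pi_{ab}\pi_{ac}=\pi_{ac}\pi_{cb}+\pi_{ab}\pi_{bc}-\delta_{bc}\pi_{ab}.
\end{equation}
For $a=b=c$ this says $\pi_{aa}^2=\pi_{aa}$. If $\pi_{aa}=1$, then $q_a=1$ and the arrow \eqref{flatarrow} is $0\to1$. If $\pi_{aa}=0$, then $q_a=-1$ and the arrow is $1\to0$.

Write $a\prec b$ if $a\ne b$ and $\pi_{ab}\neq0$. For $a=b\ne c$, equation \eqref{RB} gives $\pi_{bc}\pi_{cb}=0$. So if $a\prec b\prec c$, then $\pi_{cb}=0$ and hence $a\ne c$. Equation \eqref{RB} then gives $\pi_{ac}=\pi_{bc}\ne0$. Thus $\prec$ is a strict partial order, and the idempotent matrix $(\pi_{ab})$ is triangular for a suitable ordering of $\Omega$. Its rank is the number of its non-zero diagonal entries. This gives the equalities of integers
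$$\len X=n_{01},\qquad \len Y=n_{10}.$$
Finally, $\len X=\len Y^\perp\le\len Y$ by Lemma \ref{coisotropic}.
\end{proof}

\section{The reduction}\label{reduction}

Let $(A,\ep,\pi)$ be a splitting and let $D$ be a block of $A$. Write $A=D\times A_0$.

\begin{defn}
A \emph{cut} of $D$ is a balanced right ideal $I$ with $0\ne I\subsetneq D$, such that $B_+I\subseteq I$ or $B_-I\subseteq I$. Given a cut, we set
$$J=I^\perp\cap D,\qquad N=IJ,\qquad P=N^\perp.$$
\end{defn}

These subobjects are balanced by Lemma \ref{balanced}. If $D$ is a matrix algebra in $\Vect$, then in a suitable block form
$$I=\begin{pmatrix}*&*\\0&0\end{pmatrix},\quad
J=\begin{pmatrix}0&*\\0&*\end{pmatrix},\quad
N=\begin{pmatrix}0&*\\0&0\end{pmatrix},\quad
P\cap D=\begin{pmatrix}*&*\\0&*\end{pmatrix}.$$
The next lemma shows that this picture is accurate in general.

\begin{lem}\label{cut}
Let $I$ be a cut of $D$.
\begin{enumerate}
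\item $P=\{a\in A:aI\subseteq I\}$ is a unital subalgebra in which $I$, $J$ and $N$ are ideals. We have $JI=0$, $P=(I+J)\times A_0$, and $N=I\cap J\ne0$.
\item The algebra $L=P/N$ is the product $D_1\times D_2\times A_0$, where $D_1=I/N$ and $D_2=J/N$ are simple.
\item Either $N\subseteq X\subseteq P$ or $N\subseteq Y\subseteq P$. The maps $\ep$ and $\pi$ induce a splitting $(L,\bar\ep,\bar\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $I=IA$ is balanced and the form is non-degenerate, $J=\{a\in D:aI=0\}$. This is a left ideal, and it is non-zero because $I\ne D$. In the same way $I=\{a\in D:Ja=0\}$. Simplicity of $D$ gives $DI=D=JD$. Hence $DND=D$, so $N\ne0$.

An element $a$ lies in $P={}^\perp(IJ)$ exactly when $aI\subseteq{}^\perp J\cap D=I$. So $P$ is a unital subalgebra, of the form $P_1\times A_0$ with $P_1\subseteq D$. It contains $I$ as an ideal. It also contains $J$ as an ideal, because $JPI\subseteq JI=0$. Therefore $N=IJ$ is an ideal as well.

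Let $K$ be an ideal of $P_1$ which is not contained in $J$. Then $DKI$ is a non-zero ideal of $D$, so $DKI=D$ and
$$I=ID=IDKI=IKI\subseteq K.$$
Thus every non-zero ideal of $P_1/J$ contains the image $\bar I$ of $I$. We also have $I^2=IDI=I$, so $\bar I$ is non-zero and equal to its square. Consequently $P_1/J$ is semiprime and has a unique minimal ideal. By Theorem \ref{wedderburn} it is simple, so it equals $\bar I$. This shows that $P_1=I+J$. Taking orthogonals gives $N=I\cap J$, which completes (1).

It follows that $P_1/N=D_1\times D_2$ with $D_1\cong P_1/J$ simple and $D_2\cong P_1/I$. The latter is non-zero, since $I$ does not contain the unit of $D$. If an ideal $K$ of $P_1$ strictly contains $I$, then $JK\neq0$. Hence $JKD=D$ and $J=JKDJ=JKJ\subseteq K$, so $K=P_1$. This proves (2).

For (3), let $B\in\{B_+,B_-\}$ satisfy $BI\subseteq I$. Then $B\subseteq P$, and so $N=P^\perp\subseteq B^\perp$. By Lemma \ref{coisotropic} we get $N\subseteq X\subseteq P$ if $B=B_+$, and $N\subseteq Y\subseteq P$ if $B=B_-$. In both cases $\pi$ preserves $N$ and $P$, so it induces an idempotent $\bar\pi$ on $L$. The image and kernel of $\bar\pi$ are the images of $X\cap P$ and $Y\cap P$, which are closed under multiplication. Since $1\in P=N^\perp$, the morphism $\ep$ vanishes on $N$. The induced form on $L$ is non-degenerate because $P^\perp={}^\perp P=N$. The remaining conditions of Definition \ref{splitdef} pass to $L$.
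\end{proof}

The following lemma describes the effect of a cut on arrows.

\begin{lem}\label{subdivide}
In the setting of Lemma \ref{cut},
\begin{equation}\label{additive}
\omega(D)=\omega(D_1)+\omega(D_2).
\end{equation}
If the splitting of $A$ is scalar and $D$ has arrow $s\to t$, then the splitting of $L$ is scalar. The blocks of $A_0$ keep their arrows, and there is $r\in\kk$ such that the arrows of $D_1$ and $D_2$ are, in some order, $s\to r$ and $r\to t$.
\end{lem}

\begin{proof}
Write $\tau_L$ for the map $\tau$ of the Frobenius algebra $L$. If a right linear map $f:A\to A$ preserves $N$ and $P$, let $\bar f$ be the induced map on $L$. We use two comparisons:
\begin{enumerate}
\item[(a)] If $f(A)\subseteq P$ and $f(N)\subseteq N$, then $\tau(f)\in P$, and $\tau(f)$ and $\tau_L(\bar f)$ have the same image in $P/I=D_2\times A_0$.
\item[(b)] If $f(N)=0$ and $f(P)\subseteq P$, then $\tau(f)\in P$, and $\tau(f)$ and $\tau_L(\bar f)$ have the same image in $P/J=D_1\times A_0$.
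\end{enumerate}

To prove them, suppose first that $f(A)\subseteq P$ and $f(N)=0$. By Lemma \ref{rankone}, $f$ is a sum of maps $\theta_{a,b}$ with $a,b\in P$. Then $\bar f$ is the corresponding sum of the maps $\theta_{\bar a,\bar b}$. So \eqref{taurules} shows that $\tau(f)$ lies in $P$ and has image $\tau_L(\bar f)$ in $L$.

Now choose right linear projections $\rho_N$ and $\rho_P$ of $A$ onto $N$ and $P$. For (a), write
$$f=(\id-\rho_N)f+\rho_Nf.$$
The first summand is of the kind just treated and induces $\bar f$, while $\tau(\rho_Nf)\in NA\subseteq I$. For (b), write
$$f=f\rho_P+f(\id-\rho_P).$$
Again the first summand is of the kind just treated and induces $\bar f$. The second vanishes on $P$, so by Lemma \ref{rankone} its image under $\tau$ lies in $AN\subseteq J$. This proves (a) and (b).

\medskip

\textbf{Additivity of $\omega$.} Since $JI=0$, we have $JN=NI=N^2=0$. Thus $P$ acts on $N$ through $D_1$ on the left and through $D_2$ on the right. Fix a non-zero $n\in N$. Apply (b) to $\id-\rho_N$, which induces the identity of $L$, and multiply by $n$ on the right. This gives
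\begin{equation}\label{half}
\omega(D)n-\tau(\rho_N)n=\omega(D_1)n.
\end{equation}
By \eqref{taurules}, $\tau(\rho_N)n=\tau(g)$, where $g(a)=\rho_N(na)$. Let $x'_j,y'_j\in P$ lift dual bases of $L$, and put
$$g'=\sum_j\theta_{nx'_j,\,y'_j}.$$
Both $g$ and $g'$ take values in $N$. For $a\in P$ we have $g(a)=na$. We also have $g'(a)=na$, because $\sum_jx'_j\ep(y'_ja)-a\in N$ and $nN=0$. So $g-g'$ vanishes on $P$, and Lemma \ref{rankone} gives $\tau(g-g')\in N^2=0$. Therefore
$$\tau(\rho_N)n=\tau(g')=n\sum_jx'_jy'_j=\omega(D_2)n.$$
Substituting into \eqref{half} proves \eqref{additive}.

\medskip

Now assume that the splitting of $A$ is scalar. The form on $A_0$ is unchanged, so its blocks keep their values of $\omega$. There are two cases, according to Lemma \ref{cut}(3).

\medskip

\textbf{Case 1}: $N\subseteq X\subseteq P$. Then (a) applies to $\pi$. It shows that $\tau_L(\bar\pi)$ agrees with $\tau(\pi)$ on $A_0$ and equals $t$ on $D_2$. Also (b) applies to $\pi-\id$, so $\tau_L(\bar\pi-\id)$ equals $s$ on $D_1$. Hence $L$ is scalar, and the arrows of $D_1$ and $D_2$ are
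$$s\to s+\omega(D_1)\qquad\text{and}\qquad t-\omega(D_2)\to t.$$
The two middle values agree, since $t-s=\omega(D)=\omega(D_1)+\omega(D_2)$.

\medskip

\textbf{Case 2}: $N\subseteq Y\subseteq P$. Now (a) applies to $\pi-\id$ and (b) applies to $\pi$. As before $L$ is scalar and the blocks of $A_0$ keep their arrows. The arrows of $D_2$ and $D_1$ are
$$s\to s+\omega(D_2)\qquad\text{and}\qquad t-\omega(D_1)\to t,$$
and the middle values agree by \eqref{additive}.
\end{proof}

It remains to see that cutting can only stop in the situation of Proposition \ref{flat}.

\begin{lem}\label{terminal}
If no block of a splitting has a cut, then every block has length one.
\end{lem}

\begin{proof}
Let $B$ be either $B_+$ or $B_-$. The sum $R$ of all nilpotent ideals of $B$ is nilpotent, since $B$ has finite length. As $\sigma(B)=B$, Lemma \ref{balanced} shows that $\sigma$ permutes the ideals of $B$ and preserves nilpotence. So $R$ is balanced. For each block $D$ of $A$, the right ideal $RD$ is balanced and stable under left multiplication by $B$. It is not all of $D$, because $R$ is nilpotent. Since there are no cuts, $RD=0$. Hence $R=0$, and $B$ is a product of simple algebras by Theorem \ref{wedderburn}.

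Let $K$ be a balanced ideal of $B$, and let $eB$ be its complementary ideal, with unit $e$. By uniqueness of the complement, $eB$ is balanced. For each block $D$ of $A$, the right ideal $eD=(eB)D$ is balanced and stable under $B$, so it is $0$ or $D$. Thus $e$ is a sum of units of blocks of $A$. Taking the orthogonal of $eB$ inside the Frobenius algebra $eA$, we obtain
\begin{equation}\label{lengths}
\len(eA)=\len(eB)+\len(eA\cap B^\perp).
\end{equation}

Let $z\in A$ be the sum of the units of all blocks of length one. We claim that $z\in B$. Let $D$ be such a block. The projection $B\to D$ is onto, and its kernel $K=B\cap D^\perp$ is balanced. For the corresponding idempotent $e$ we have $eB\cong D$, and $D$ is a factor of $eA$. By Lemma \ref{coisotropic}, $eA\cap B^\perp\subseteq eB$, so \eqref{lengths} gives $\len(eA)\le2$. Therefore all blocks of $eA$ have length one. As $D$ varies, the resulting idempotents $e$ are units of blocks of $B$, so any two are equal or orthogonal. The distinct ones sum to $z$, which proves the claim.

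Finally, take $B=B_+$ and $K=X$. Then $eA\cap B_+^\perp\subseteq eX=0$. By \eqref{lengths}, $eA=eB_+\cong B_+/X$, which is a quotient of $\one$. So the blocks of $eA$ have length one, and $e(1-z)=0$. Since $1-z\in B_+$, this means that $1-z\in(1-e)B_+=X$. But also $1-z\in B_-=Y$. Hence $z=1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\kk$ be an algebraically closed field of any characteristic, and let $\cC$ be a multifusion category or a finite tensor category over $\kk$. Then $\cC$ contains no non-zero Kriz algebra of type $1$, $2$ or $3$. In particular, for $i\in\{1,2,3\}$ there is no non-trivial linear monoidal functor $\cD_i\to\cC$.
\end{thm}

\begin{proof}
By Section \ref{bimodules}, we may assume that $\cC$ is as in our convention. Suppose $A$ is a non-zero Kriz algebra of one of these types. By Proposition \ref{kriztosplit} it gives a scalar splitting with some number $b\ge1$ of blocks, each with arrow $0\to1$.

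Apply Lemma \ref{cut} for as long as some block has a cut. The length drops at each step, so the process ends. By Lemma \ref{terminal}, it ends at a splitting whose blocks all have length one. By Lemma \ref{subdivide} and induction, the final blocks descending from any one block of $A$ can be ordered so that their arrows form a path
$$0=r_0\to r_1\to\cdots\to r_l=1$$
in $\kk$. By Proposition \ref{flat}, each of these arrows is $0\to1$ or $1\to0$. Since $0\ne1$ in $\kk$, the two kinds alternate, and the path begins and ends with $0\to1$. Summing over the blocks of $A$ gives the equality of integers
$$n_{01}-n_{10}=b>0.$$
This contradicts the inequality $n_{01}\le n_{10}$ of Proposition \ref{flat}.
\end{proof}

\begin{cor}\label{fiber}
Over an arbitrary field, the categories $\cD_1$, $\cD_2$ and $\cD_3$ have no fiber functor.
\end{cor}

\begin{proof}
A non-zero Kriz algebra in $\Vect$ remains one after extending scalars to an algebraic closure.
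\end{proof}

\begin{rem}
In characteristic $p$, the category $\Ver_{p^\infty}$ is the union of the finite tensor categories $\Ver_{p^n}$ \cite{BEO}. So the conclusion of Theorem \ref{main} also holds for every tensor category with a faithful monoidal functor to $\Ver_{p^\infty}$. This includes the Frobenius exact symmetric tensor categories of moderate growth, since they admit a tensor functor to $\Ver_p$ \cite{CEO}. Some finiteness hypothesis is needed, as the first symmetric Delannoy category contains Kriz algebras of all four types \cite[Corollary 1.9 and Theorem 1.17]{DS}.
\end{rem}

\subsection{The role of the lollipop axiom}

The lollipop axiom was used only to compute $\tau(\pi)$ in Proposition \ref{kriztosplit}. Without it we still obtain a splitting with $\omega(D)=1$ for each of its $b$ blocks. Equation \eqref{additive} holds for all splittings, so the reduction gives
$$b=n_{01}-n_{10}\quad\text{in }\kk.$$
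In characteristic $0$ this already contradicts $n_{01}\le n_{10}$. Thus Theorem \ref{main} holds there even if the lollipop axiom is dropped. In characteristic $p$ the equation is only a congruence, and the following example shows that it can be satisfied.

\begin{ex}\label{fake}
Let $\kk$ have characteristic $p$, and put
$$A=\kk^{p-2}\times M_{p-1}(\kk).$$
Let $z_1,\dots,z_{p-2}$ be the primitive idempotents of the first factor, and let $E_{ij}$, for $0\le i,j\le p-2$, be the matrix units of the second. Define $\ep(z_i)=1$ and $\ep(E_{ij})=-\delta_{ij}$. On the matrix block, $E_{ij}$ and $-E_{ji}$ are dual bases, so $\omega=-(p-1)=1$. Hence $A$ is a special Frobenius algebra, and $\ep(1)=-1$. Set
\begin{align*}
A_+&=\operatorname{span}\big(\{E_{ij}:i<j\}\cup\{z_i+E_{ii}:1\le i\le p-2\}\big),\\
A_-&=\operatorname{span}\big(\{E_{ij}:i>j\}\cup\{z_i+E_{i-1,i-1}:1\le i\le p-2\}\big).
\end{align*}
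These subspaces are closed under multiplication and lie in $\ker\ep$, and $A=A_+\oplus\kk1\oplus A_-$. Let $\pi_\pm$ be the projections onto $A_\pm$. Totality, the subalgebra axiom and uniformity of type $1$ are immediate. Symmetry holds because
$$\ep(\pi_\pm(a)b)=\ep(\pi_\pm(a)\pi_\mp(b))=\ep(a\pi_\mp(b)).$$
So $A$ satisfies every axiom for a Kriz algebra of type $1$ other than the lollipop axiom, which must fail by Corollary \ref{fiber}.
\end{ex}

\end{document}
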